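\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{\textbf{A necessary and sufficient condition for the recurrence of vertex-reinforced random walks on $\Z$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the non-decreasing weights $w$ for which the vertex-reinforced random walk on $\Z$ is recurrent. The criterion is the divergence of an integral along the solutions of a differential system, and it requires no growth or regularity assumption. For a class of weights containing the concave, the convex and the regularly varying ones, it reduces to the converse of a recent sufficient condition of Qin. In general it gives new recurrent weights: a family of staircase weights has a phase transition at $3+2\sqrt2$, and recurrence is not determined by the order of magnitude of $w$.
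\end{abstract}

\bigskip
{\small
\noindent{\bf Keywords.} Vertex-reinforced random walk; recurrence; localization; comparison principle

\medskip
\noindent{\bf A.M.S. Classification.} 60K35}

\section{Introduction}

Throughout the paper, $w:\N\to(0,\infty)$ is a non-decreasing sequence. The vertex-reinforced random walk (VRRW) with weight $w$ is the nearest-neighbour process $X$ on $\Z$ such that $X_0=0$ and
\begin{equation}\label{trans}
\P\{X_{n+1}=X_n\pm1\mid X_0,\dots,X_n\}=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))},
\end{equation}
where $Z_n(x)$ is the number of visits to $x$ at times $0,\dots,n$. We say that $X$ is \emph{recurrent} if it almost surely visits each site infinitely often, and that it \emph{localizes} if its range is almost surely finite. We extend $w$ to $[0,\infty)$ by linear interpolation and put
$$W(z)=\int_0^z\frac{du}{w(u)},\qquad F_y(z)=w(y)W(z).$$
The $q$-th iterate of the map $F_y$ is denoted by $F_y^q$.

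The model is due to Pemantle \cite{P}. With linear weight the walk localizes, and ends up on five sites \cite{PV,T1}. With weights of order $k^\alpha$, $\alpha<1$, Volkov \cite{V} showed that the range is infinite. After a zero-one law of Schapira \cite{Sch}, recurrence was obtained for $\alpha<1/2$ by Chen and Kozma \cite{CK}, and by Singh \cite{S} under the sole condition that $w(k)=o(k^\alpha)$ for some $\alpha<1/2$. The strongest results to date are those of Qin \cite{Q}, who proved that $X$ is always either recurrent or localized, and that it is recurrent if
\begin{equation}\label{Q}
\liminf_{y\to\infty}\frac{F_y^q(1)}{y}=0\qquad\text{for every }q\ge1.
\end{equation}
(This is Proposition 4.2 of \cite{Q}, up to an immaterial change in the definition of $W$.) Qin deduced recurrence whenever, for each $\beta<1$, the bound $w(k)\le k\exp(-(\log k)^\beta)$ holds infinitely often. In the other direction, Basdevant, Schapira and Singh \cite{BSS} characterized localization through the iterates of an integral operator, assuming that $k/w(k)$ is slowly varying, eventually non-decreasing and unbounded.

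Our main result is a condition for recurrence which is necessary and sufficient for every non-decreasing weight. Given integers $a<b$, consider the system
\begin{equation}\label{ode}
\dot n_x=w(z_x)\,w(z_{x+1})\quad(a\le x<b),\qquad\text{where } z_x=n_{x-1}+n_x,
\end{equation}
with $n_x\equiv0$ for all other $x$. One should think of $n_x$ and $z_x$ as the local times of the edge $\{x,x+1\}$ and of the site $x$. By a \emph{solution on $[a,b]$} we mean a solution with non-negative initial values, defined on its maximal time interval $[0,\zeta)$.

\begin{theo}\label{main}
The walk $X$ is recurrent if and only if, for all $a<b$, every solution of \eqref{ode} on $[a,b]$ satisfies
\begin{equation}\label{test}
\int_0^\zeta w(z_b(t))\,dt=\infty.
\end{equation}
Otherwise $X$ localizes.
\end{theo}

For $b=a+1$, condition \eqref{test} reads $\sum1/w(k)=\infty$, which is Davis' recurrence criterion for the edge-reinforced walk \cite{D}. For the VRRW there is one such test for each length of interval. Under a mild assumption, these tests together amount to \eqref{Q}.

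\begin{theo}\label{explicit}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $W$ is slowly varying, that is, $W(2z)/W(z)\to1$;
\item[(b)] there is a constant $K$ such that $w(n)/n\le K\,w(k)/k$ for all $1\le k\le n$.
\end{itemize}
Then $X$ is recurrent if and only if \eqref{Q} holds.
\end{theo}

The new part here is the necessity of \eqref{Q}. Assumption (b) holds for concave weights and for regularly varying weights of index less than $1$. Assumption (a) holds for regularly varying weights of index at least $1$, and whenever $\liminf w(k)/k>0$, hence for non-constant convex weights. For instance, all non-decreasing weights with $\liminf w(k)/k>0$ localize, since \eqref{Q} then fails for $q=1$.

Without such an assumption, Theorem \ref{main} yields recurrent weights for which \eqref{Q} fails.

\begin{theo}\label{stairs}
Assume that the sequence $w$ takes infinitely many values $w_0<w_1<\cdots$, and let $k_j$ be the largest integer with $w(k_j)=w_j$. If
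$$\limsup_{j\to\infty}W(k_j)^{1/j}\ge3+2\sqrt2,$$
then $X$ is recurrent. The constant is optimal: if $\lambda>1$, $w_j=3^{j^2}$ and the value $w_j$ is taken exactly $\lfloor\lambda^jw_j\rfloor$ times, then $X$ is recurrent if and only if $\lambda\ge3+2\sqrt2$.
\end{theo}

\begin{cor}\label{order}
There are non-decreasing weights $w\le\tilde w\le2^{19}w$, both violating \eqref{Q}, such that the VRRW with weight $w$ is recurrent and the VRRW with weight $\tilde w$ localizes.
\end{cor}

The criterion of Theorem \ref{main} is deterministic, but it is not a closed formula in $w$. The corollary shows that it cannot be replaced by any condition which, like \eqref{Q} or the divergence of a series $\sum k^\gamma w(k)^{-p}$, is insensitive to bounded factors.

Differential equations have long been used for the VRRW on finite graphs, through stochastic approximation \cite{B}. Here we do not approximate the walk by \eqref{ode}. We compare the two for a partial order, a pathwise version of the one introduced by Tarr\`es \cite{T1,T2} to couple reinforced walks, and this is why no regularity is needed. The analysis of \eqref{ode} for Theorem \ref{explicit} follows the decay of the local times from site to site, an idea present in both \cite{BSS} and \cite{Q}. We include proofs of the two facts that we take from \cite{Q}.

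\section{A zero-one law and a martingale}

None of our statements is affected when $w$ is multiplied by a constant, so we take $w(0)=1$ from now on. The following result, and the coupling used to prove it, are due to Qin \cite{Q}.

\begin{prop}\label{dicho}
Either $X$ is recurrent or it localizes.
\end{prop}

\begin{proof}
Let $(U_{x,k})$ be independent uniform variables on $(0,1)$. For $p\in\Z$, let $X^p$ be the VRRW started from $p$ whose $k$-th departure from $x$ is to the right exactly when $U_{x,k}$ is at most the probability of that step in \eqref{trans}. Fix $p<p'$. Let $J_n^\pm(x)$ be the number of jumps of $X^p$ from $x$ to $x\pm1$ up to time $n$, and use bars for the quantities attached to $X^{p'}$. Counting the crossings of an edge gives
\begin{equation}\label{edge}
J_n^+(x)-J_n^-(x+1)=\one_{\{p\le x\}}-\one_{\{X^p_n\le x\}}.
\end{equation}
We claim that, for all $x,n,n'$,
\begin{equation}\label{mono}
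J_n^+(x)>\bar J_{n'}^+(x)\quad\Longrightarrow\quad J_n^-(x)\ge\bar J_{n'}^-(x).
\end{equation}
Take a counterexample with $n+n'$ minimal. At times $s=n-1$ and $s'=n'-1$ the two walks are then at $x$, with $J_s^\pm(x)=\bar J_{s'}^\pm(x)$, and $X^p$ steps right whereas $X^{p'}$ steps left. By \eqref{edge}, $J_s^-(x+1)\le\bar J_{s'}^-(x+1)$. If $X^p$ has visited $x+1$ before $s$, and $\sigma$ is the last such visit, then $J_\sigma^-(x+1)<\bar J_{s'}^-(x+1)$, so minimality gives $J_s^+(x+1)=J_\sigma^+(x+1)\le\bar J_{s'}^+(x+1)$. In all cases $Z_s(x+1)\le\bar Z_{s'}(x+1)$, and symmetrically $Z_s(x-1)\ge\bar Z_{s'}(x-1)$. As the two steps use the same uniform variable, this is a contradiction.

Suppose now that $X^p$ first hits $h>p'$ at time $n$, and that $X^{p'}$ never hits $h$. For any $n'$ we have $J_n^+(h-1)>\bar J_{n'}^+(h-1)$. By \eqref{mono} and \eqref{edge}, the inequality $J_n^+(x)>\bar J_{n'}^+(x)$ passes from $x$ to $x-1$ as long as $x>X^{p'}_{n'}$. At $x=X^{p'}_{n'}$, using \eqref{mono} once more, we get $\bar Z_{n'}(x)\le Z_n(x)$. This cannot hold for all $n'$, because $\sum_xZ_n(x)$ is finite.

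Hence the events $\{\sup X^p=\infty\}$ increase with $p$. They all have the same probability and their union is shift invariant, so by ergodicity this probability is $0$ or $1$. By symmetry, $\{\inf X=-\infty\}$ has that same probability.
\end{proof}

We shall use the martingales of Tarr\`es \cite{T1},
$$M_n(x)=Y_n^+(x)-Y_n^-(x),\qquad Y_n^\pm(x)=\sum_{k<n}\frac{\one_{\{X_k=x,\ X_{k+1}=x\pm1\}}}{w(Z_k(x\pm1))}.$$
The martingale property is immediate from \eqref{trans}. Since a jump to a site increases its local time, the squared increments of $M(x)$ add up to at most $2\sum_kw(k)^{-2}$. The next lemma is in the spirit of \cite{S}; for localization on five sites it appears in \cite{Sch2}.

\begin{lem}\label{square}
If $X$ localizes, then $\sum_kw(k)^{-2}<\infty$. In particular, each $M(x)$ is then almost surely bounded.
\end{lem}

\begin{proof}
Let
$$A^\pm(x)=\sum_{k\ge0}\frac{\one_{\{X_k=x,\ X_{k+1}=x\pm1\}}}{w(Z_k(x))\,w(Z_k(x\pm1))}.$$
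The difference of the partial sums of $A^+(x)$ and $A^-(x)$ is a martingale with bounded increments, so it almost surely does not tend to $\pm\infty$. Thus $A^+(x)$ and $A^-(x)$ are finite together. So are $A^+(x)$ and $A^-(x+1)$, which collect alternate terms of one non-increasing sequence. If the range is finite, these sums vanish for large $|x|$. They are therefore all finite, and so is their total, which is at least $\sum_kw(k+1)^{-2}$.
\end{proof}

\section{A comparison principle}

A \emph{flow} is a family $N=(N_x)_{x\in\Z}$ of continuous non-decreasing functions on a common interval $[0,\zeta)$, vanishing at $0$. Its \emph{imbalance} at $x$ is $D_x=D_x^+-D_x^-$, where
$$D_x^+(t)=\int_0^t\frac{dN_x}{w(N_x+N_{x+1})},\qquad D_x^-(t)=\int_0^t\frac{dN_{x-1}}{w(N_{x-1}+N_{x-2})}.$$
In the \emph{flow of the walk}, $N_x(n)$ is half the number of crossings of $\{x,x+1\}$ up to time $n$, and $N_x$ is linear between integers.

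\begin{lem}\label{walkflow}
The flow of the walk satisfies $|D_x(t)-M_{\lceil t\rceil}(x)|\le4$ for all $x$ and $t$.
\end{lem}

\begin{proof}
Let $\sigma_1<\sigma_2<\cdots$ be the times at which a crossing of $\{x,x+1\}$ begins. Put $p_k=1/w(Z_{\sigma_k}(x+1))$, with $p_k=1$ for $k\le0$ and $p_k=0$ if there is no $k$-th crossing. This sequence is non-increasing. During the $k$-th crossing, $N_x+N_{x+1}$ is within $1$ of $Z_{\sigma_k}(x+1)$. Moreover $Z_{\sigma_{k+2}}(x+1)\ge Z_{\sigma_k}(x+1)+1$. So the $k$-th crossing contributes between $p_{k+2}/2$ and $p_{k-2}/2$ to $D_x^+$.

Let $n=\lceil t\rceil$ and $H=\frac12\sum_{k\ge1:\,\sigma_k<n}p_k$. We have just seen that $|D_x^+(n)-H|\le1$. Since $Y_n^+(x)$ is the sum of these $p_k$ over one parity class, $|Y_n^+(x)-H|\le1/2$. Finally $|D_x^+(n)-D_x^+(t)|\le1/2$. Thus $|D_x^+(t)-Y_n^+(x)|\le2$, and the same argument applies to $D_x^-$.
\end{proof}

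A \emph{barrier} with parameters $b\ge2$ and $C>0$ is a flow $\bar N$ such that $\bar N_x\equiv0$ unless $1\le x\le b-1$, the function $\bar N_{b-1}$ is unbounded, and the imbalances satisfy $\bar D_x\ge-C$ for all $x$.

\begin{lem}\label{barrier}
\begin{itemize}
\item[(i)] Suppose that a flow has finitely many non-zero coordinates, at least one of them unbounded, and that all its imbalances are bounded below. Then a barrier exists.
\item[(ii)] If a barrier exists, then $\sum_kw(k)^{-2}<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $j$ be the largest index with $N_j$ unbounded, and replace $N_x$ by $0$ for $x>j$. For $x\le j$ this does not decrease $D_x$. It decreases $D_{j+1}$ by at most $\sup N_{j+1}<\infty$, and the other imbalances become zero. A translate of the new flow is a barrier.

(ii) Let $g_x=1/w(\bar N_{x-1}+\bar N_x)$ and $R_x(t)=\int_0^tg_xg_{x+1}\,d\bar N_x$. The function $g_x$ is positive and non-increasing with $g_x(0)=1$, so an integration by parts gives
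$$R_x(t)-R_{x-1}(t)=\int_0^tg_x\,d\bar D_x\ge-C.$$
As $R_b\equiv0$, all the $R_x$ are bounded. On the other hand $\sum_xR_x(t)\ge\int_0^{\Sigma(t)}w(z)^{-2}dz$, where $\Sigma=\sum_x\bar N_x$ is unbounded.
\end{proof}

The name is explained by the next proposition: a flow which leans further to the left than a barrier cannot get past it.

\begin{prop}\label{compare}
Let $\bar N$ be a barrier with parameters $b$ and $C$. Let $N$ be a flow such that $N_{b+1}\equiv0$ and
\begin{equation}\label{lean}
N_x(t)>0\quad\Longrightarrow\quad D_x(t)\le-C-1\qquad(1\le x\le b).
\end{equation}
Then $N_b\equiv0$.
\end{prop}

\begin{proof}
For $1\le x\le b+1$, call a pair of times $(t,s)$ \emph{bad at $x$} if
$$N_x(t)>\bar N_x(s)\quad\text{and}\quad N_{x-1}(t)<\bar N_{x-1}(s).$$
It is enough to show that there is no bad pair. Indeed, for any $t$ we can choose $s$ with $\bar N_{b-1}(s)>N_{b-1}(t)$, and then $N_b(t)\le\bar N_b(s)=0$.

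No pair is bad at $1$ or at $b+1$, since $\bar N_0\equiv0$ and $N_{b+1}\equiv0$. Suppose that $(t_0,s_0)$ is bad, and let $(t_*,s_*)$ minimize $t+s$ on the closure of the set of bad pairs in $[0,t_0]\times[0,s_0]$. A bad pair has $t>0$ and stays bad when $t$ is slightly decreased. So the rectangle $[0,t_*]\times[0,s_*]$ contains no bad pair. Its corner is a limit of pairs which are bad at one same $x\in\{2,\dots,b\}$. By continuity and \eqref{lean},
\begin{equation}\label{corner}
N_x(t_*)\ge\bar N_x(s_*),\qquad N_{x-1}(t_*)\le\bar N_{x-1}(s_*),\qquad D_x(t_*)\le-C-1.
\end{equation}

For $0<v\le\bar N_x(s_*)$, let $t_v\le t_*$ and $s_v\le s_*$ be the first times at which $N_x$ and $\bar N_x$ reach $v$. If $u<v$, then $N_x(t_u)<\bar N_x(s_v)$ and the pair $(t_u,s_v)$ is not bad at $x+1$, so $N_{x+1}(t_u)\le\bar N_{x+1}(s_v)$. Letting $u\uparrow v$ gives $N_{x+1}(t_v)\le\bar N_{x+1}(s_v)$. Therefore
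$$D_x^+(t_*)\ge\int_0^{\bar N_x(s_*)}\frac{dv}{w(v+N_{x+1}(t_v))}\ge\int_0^{\bar N_x(s_*)}\frac{dv}{w(v+\bar N_{x+1}(s_v))}=\bar D_x^+(s_*).$$
Now let $t_v$ and $s_v$ be instead the first times at which $N_{x-1}$ and $\bar N_{x-1}$ reach $v\le N_{x-1}(t_*)$. For $u<v$ the pair $(t_v,s_u)$ is not bad at $x-1$. In the same way we get $N_{x-2}(t_v)\ge\bar N_{x-2}(s_v)$, and then $D_x^-(t_*)\le\bar D_x^-(s_*)$. Hence $D_x(t_*)\ge\bar D_x(s_*)\ge-C$, which contradicts \eqref{corner}.
\end{proof}

\section{Proof of Theorem \ref{main}}

A solution of \eqref{ode} for which the integral in \eqref{test} is finite will be called a \emph{trap}. Note that $\sum_xn_x(t)\to\infty$ as $t\to\zeta$ for every solution: this follows from maximality if $\zeta<\infty$, and from $\dot n_x\ge1$ otherwise.

A solution on $[-m,m]$ is \emph{centred} if, at all times, $n_{-1-x}=n_x$ for all $x$ and $z_0\ge z_1\ge\dots\ge z_m$. In that case $z_0\to\infty$. For a solution on $[-m,m]$ we write $S_x=W(z_x)$ and $f_x=w(z_x)$ when $|x|\le m$, and we set $f_x=0$ when $|x|>m$. Then \eqref{ode} gives
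\begin{equation}\label{odeS}
\dot S_x=f_{x-1}+f_{x+1}\qquad(|x|\le m).
\end{equation}

\begin{lem}\label{centred}
A solution on $[-m,m]$ which satisfies the above symmetry and ordering at time $0$ is centred.
\end{lem}

\begin{proof}
Symmetry is preserved by uniqueness, $w$ being locally Lipschitz. For $0\le x<m$, let $E_x=S_x-S_{x+1}$ and write $f_x-f_{x+1}=c_xE_x$, where $c_x(t)\ge0$ is locally bounded. By \eqref{odeS},
$$\dot E_x=c_{x-1}E_{x-1}+c_{x+1}E_{x+1},$$
except that the first term is replaced by $-c_0E_0$ when $x=0$, and the second by $f_m>0$ when $x=m-1$. Gronwall's lemma shows that $\sum_x\max(-E_x,0)$ remains zero.
\end{proof}

In view of Proposition \ref{dicho}, Theorem \ref{main} is contained in the following statement.

\begin{prop}\label{equiv}
The following are equivalent: \textup{(1)} $X$ localizes; \textup{(2)} there is a barrier; \textup{(3)} there is a centred trap; \textup{(4)} there is a trap.
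\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. By Lemmas \ref{square} and \ref{walkflow}, the flow of the walk almost surely satisfies the assumptions of Lemma \ref{barrier}(i).

\medskip
$(2)\Rightarrow(1)$. Let $b$ and $C$ be the parameters of a barrier, and let $K>0$. Denote by $\hat\P$ the law of the walk which follows \eqref{trans}, except that it is forced to step left from $x\in\{1,\dots,b\}$ as long as $Y_n^-(x)<K$. At a forced step, the site $x+1$ is still unvisited. Under $\P$, such a step thus has probability
$$\Big(1+\frac1{w(Z_n(x-1))}\Big)^{-1}\ge\exp\Big(-\frac1{w(Z_n(x-1))}\Big).$$
The sum of $1/w(Z_n(x-1))$ over the forced steps from $x$ is at most $K+1$. Hence $\P\ge e^{-b(K+1)}\hat\P$ on cylinder events, and so on all events.

Let $\hat M(x)$ be the sum of the increments of $M(x)$ over the steps which are not forced. Under $\hat\P$ this is a martingale with second moment at most $2\sum_kw(k)^{-2}$, which is finite by Lemma \ref{barrier}(ii). By Doob's inequality there is a constant $A$, independent of $K$, such that
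$$\hat\P\{\hat M_n(x)\le A\text{ for all }n\ge0\text{ and }1\le x\le b\}\ge1/2.$$
On this event, $M_n(x)\le A-K$ for $1\le x\le b$ as soon as the edge $\{x,x+1\}$ has been crossed. Take $K=A+C+5$. By Lemma \ref{walkflow}, the flow of the walk then satisfies \eqref{lean}. Proposition \ref{compare}, applied to this flow before the hitting time of $b+1$, shows that the walk never begins a crossing of $\{b,b+1\}$. Thus $\P\{\sup X\le b\}>0$, and $X$ localizes by Proposition \ref{dicho}.

\medskip
$(2)\Rightarrow(3)$. Observe that, while a flow evolves according to \eqref{ode} on an interval, its imbalance is constant at the interior sites, increases at the left endpoint, and has derivative $-w(z_x)$ at the right endpoint $x$.

Let again $b$ and $C$ be the parameters of a barrier. We build a flow $N$, started from zero, in stages $m=1,2,\dots$ During stage $m$ it follows \eqref{ode} on $[-m,m]$, and the stage ends when $D_m$ reaches $-C-1$. By Lemma \ref{centred} and induction, each stage follows a centred solution. The coordinate $N_x$, $x\ge1$, vanishes until the end of stage $x$, and $D_x=-C-1$ from then on. So \eqref{lean} holds. If stage $b+1$ were reached, the flow stopped during that stage would have $N_{b+1}\equiv0$ and $N_b\not\equiv0$, contrary to Proposition \ref{compare}. Hence some stage $m\le b$ never ends. The corresponding solution satisfies $\int w(z_m)\,dt\le C+1$.

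\medskip
$(3)\Rightarrow(4)$ is trivial. For $(4)\Rightarrow(2)$, take a trap and form the flow which goes linearly from $0$ to its initial value and then follows it. By the observation above, all its imbalances are bounded below, and Lemma \ref{barrier}(i) applies.
\end{proof}

\section{Proof of Theorem \ref{explicit}}

The failure of \eqref{Q} means that there are $q\ge1$ and $c>0$ such that
\begin{equation}\label{T}
F_y^q(1)\ge cy\qquad\text{for all large }y.
\end{equation}

We first check that localization implies \eqref{T}, by a deterministic version of the argument of \cite{Q}. Take a centred trap on $[-m,m]$ and, for large $y$, let $t$ be the time at which $z_0=y$. Before $t$ we have $\dot z_x\le2w(y)f_x$, and $\int_0^tf_x\le S_{x+1}(t)$ for $0\le x<m$ by \eqref{odeS}. Hence
$$z_m(t)=O(F_y(1)),\qquad z_x(t)\le z_x(0)+2F_y(z_{x+1}(t))\quad(0\le x<m).$$
Now $F_y(Az)\le AF_y(z)$ for $A\ge1$ by concavity, and each iterate $F_y^k(1)$ is positive and non-decreasing in $y$. It follows that $y=z_0(t)=O(F_y^{m+1}(1))$, which is \eqref{T}.

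We turn to the converse. If $W$ is bounded, any solution on $[0,1]$ is a trap and $X$ localizes. So we assume that $W$ is unbounded and put
$$\Phi=W^{-1},\qquad f=w\circ\Phi=\Phi'.$$
The function $f$ is continuous and non-decreasing, $\Phi$ is convex, and $f_x=f(S_x)$ for $|x|\le m$. Lemma \ref{growth} below shows that \eqref{T} implies, for each $p>0$, the existence of $C_p\ge1$ such that
\begin{equation}\label{G}
\frac{f(v)}{f(u)}\le C_p\Big(\frac vu\Big)^p\qquad(1\le v\le u).
\end{equation}
Lemma \ref{doubling} shows that, if moreover (a) or (b) holds, there are $\delta>0$, $B\ge1$ and positive numbers $s_0,s_1,\dots$ such that
\begin{equation}\label{H}
s_{i+1}\ge(1+\delta)s_i,\qquad f(s_{i+1})\ge2f(s_i),\qquad s_{i+k}\le B\,(1.1)^ks_i\qquad(i,k\ge0).
\end{equation}
The theorem therefore follows from the next proposition, which does not use (a) or (b).

\begin{prop}\label{loc}
If $W$ is unbounded and \eqref{T} and \eqref{H} hold, then $X$ localizes.
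\end{prop}

\begin{proof}
We may assume that $\delta\le1/(2B)$. Let $m\ge3$, to be chosen later. Take a centred solution on $[-m,m]$ with $S_m(0)\ge s_0$ and $S_x(0)\ge2S_{x+2}(0)$ for $1\le x\le m-2$. Such initial values are obtained by choosing $n_{m-1}(0),n_{m-2}(0),\dots,n_0(0)$ large enough in turn. We show that this solution is a trap for a suitable $m$.

\medskip
\emph{Step 1: geometric decay.} We claim that, with $\gamma=\delta/(2B^2)$, at all times
\begin{equation}\label{decay}
S_x\ge(1+\gamma)S_{x+2}\qquad(1\le x\le m-2).
\end{equation}
Let $E=S_x-S_{x+2}$. We have $\dot E=f_{x-1}-f_{x+3}\ge f_x-f_{x+2}$ and $0<\dot S_{x+2}\le2f_x$. So, as a function of $s=S_{x+2}$, $E$ is non-decreasing and
$$\frac{dE}{ds}\ge\frac12\Big(1-\frac{f(s)}{f(s+E)}\Big).$$
Let $i$ be the first index with $s_i\ge S_{x+2}(0)$. Then $s_i\le2BS_{x+2}(0)$, so $E\ge\delta s_i$ from the start.

Take $j\ge i$ such that $S_{x+2}$ reaches $s_{j+2}$. Put $h=\min(E(s_j),\delta s_j)$ and $g=\min(1,f/f(s_{j+2}))$. We have $s_{j+1}-h\ge s_j$ and $1-f(s)/f(s+h)\ge g(s+h)-g(s)$. Also, $g\le1/2$ up to $s_{j+1}$ and $g=1$ beyond $s_{j+2}$. Therefore
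$$E(s_{j+2})\ge E(s_j)+\frac12\int_{s_{j+1}-h}^{s_{j+2}}\big(g(s+h)-g(s)\big)\,ds\ge E(s_j)+\frac h4\ge\frac54\min(E(s_j),\delta s_j).$$
By induction, and since $(1.1)^2<5/4$, we get, whenever $s_{i+2k}$ is reached,
$$E(s_{i+2k})\ge\delta\min_{0\le l\le k}\,(5/4)^{k-l}s_{i+2l}\ge\frac\delta B\,s_{i+2k}.$$
As $E$ is non-decreasing and $s_{j+2}\le2Bs_j$, this proves \eqref{decay}.

\medskip
\emph{Step 2: the endpoint.} Let $A=81C_2$ and fix $0<\eta<\min(c,1/(2AC_7))$, with the constants of \eqref{T} and \eqref{G}. Choose an odd integer $x_0$ such that $(1+\gamma)^{-(x_0-1)/2}\le\eta$, and let $m=x_0+3q-1$. By \eqref{decay}, $S_{x_0}\le\eta S_1$.

Define $S_{m+1}(t)=\int_0^tf_m$ and suppose that it is unbounded. We use $u=S_1$ as the time variable. Since $\dot S_1\ge f_0\ge f(u)$,
\begin{equation}\label{cascade}
\frac{dS_{x+1}}{du}\le2\,\frac{f(S_x)}{f(u)}\le2\qquad(1\le x\le m).
\end{equation}
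Let $u_{m+1}$ run through a sequence along which $S_{m+1}(u_{m+1})\to\infty$. We construct $u_{m+1}\ge u_m\ge\dots\ge u_{x_0}$ such that all the numbers $v_x=S_x(u_x)$ tend to infinity and
\begin{equation}\label{chain}
\frac{f(v_x)}{f(u_x)}\ge\Big(\frac{v_{x+1}}{9u_x}\Big)^2\qquad(x_0\le x\le m).
\end{equation}
Suppose that $u_{x+1}$ has been constructed. Eventually $v_{x+1}$ exceeds twice the initial value of $S_{x+1}$. If no $u_x\le u_{x+1}$ satisfied \eqref{chain}, then \eqref{cascade} would give
$$\frac{v_{x+1}}2\le2\int_0^\infty\min\Big(1,\Big(\frac{v_{x+1}}{9u}\Big)^2\Big)\,du=\frac49\,v_{x+1},$$
which is false. So $u_x$ exists. The function $u^2/f(u)$ is bounded by \eqref{G}, so \eqref{chain} forces $f(v_x)\to\infty$, hence $v_x\to\infty$.

From now on write $u=u_{x_0}$, which tends to infinity, and $\rho_x=v_x/u$. Then $\rho_{x_0}\le\eta$. By \eqref{chain} and \eqref{G} with $p=2$,
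$$\rho_{x+1}^2\le A\,\frac{f(v_x)}{f(u)}\qquad(x_0\le x\le m).$$
Using \eqref{G} with $p=7$ and the choice of $\eta$, we obtain by induction that $\rho_{x+1}\le\rho_x^3$. In particular $\rho_x-\rho_{x+1}\ge\rho_x/2\ge A\rho_{x+2}$. Thus, for $x_0\le x\le m-2$,
$$\Phi(v_x)\ge(v_x-v_{x+1})f(v_{x+1})\ge uf(u)\,\rho_{x+2}^3\ge f(u)\,v_{x+3}=F_y(\Phi(v_{x+3})),$$
where $y=\Phi(u)$. We iterate this $q$ times and use the convexity of $\Phi$:
$$\eta y\ge\Phi(\eta u)\ge\Phi(v_{x_0})\ge F_y^q(\Phi(v_{m+1}))\ge F_y^q(1)\ge cy.$$
This contradicts $\eta<c$. So $S_{m+1}$ is bounded and the solution is a trap.
\end{proof}

\section{Proofs of Theorem \ref{stairs} and Corollary \ref{order}}

Put $\ell_j=W(k_j)$ and $\lambda_c=3+2\sqrt2$. Consider a centred solution on $[-m,m]$. For $j$ such that $k_j\ge z_0(0)$, let $t_j$ be the time at which $z_0=k_j$. Define
$$d_j(x)=\ell_j-S_x(t_j)\quad(0\le x\le m),\qquad d_j(x)=\ell_j\quad(x>m),$$
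so that $0=d_j(0)\le d_j(x)\le\ell_j$. These numbers measure how far the profile is from being flat. Define also
$$a_j(x)=\int_{t_j}^{t_{j+1}}f_x\,dt,\qquad b_j(x)=a_j(x-1)-a_j(x).$$
Integrating \eqref{odeS}, we get, for $0\le x<m$,
\begin{equation}\label{rec}
d_{j+1}(x+1)-d_{j+1}(x)=d_j(x+1)-d_j(x)+b_j(x)+b_j(x+2).
\end{equation}
The same identity holds for $x=m$ with $a_j(m)$ in place of $b_j(m+2)$.

\begin{proof}[Proof of recurrence in Theorem \ref{stairs}]
Suppose that $X$ localizes and take a centred trap, with $I=\int_0^\zeta f_m\,dt<\infty$. We claim that
\begin{equation}\label{upper}
b_j(x)\le d_j(x)+1\qquad(0\le x\le m).
\end{equation}
For $x=0$ the left side is non-positive. For $x\ge1$, consider the part of $[t_j,t_{j+1}]$ where $z_x\le k_j+1$. There $S_x\le\ell_j+1$ and $f_{x-1}\le\dot S_x$, so the integral of $f_{x-1}$ over this part is at most $d_j(x)+1$. On the remaining part, $f_{x-1}=f_x=w_{j+1}$. This proves \eqref{upper}.

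Since $b_j(m+1)=a_j(m)\le I$, it follows from \eqref{rec} and \eqref{upper} that, for all $x\ge0$,
$$d_{j+1}(x+1)-d_{j+1}(x)\le\big(d_j(x+1)+d_j(x+2)+I+2\big)\one_{\{x\le m\}}.$$
Let $r=1+\sqrt2$, so that $(r+r^2)/(r-1)=\lambda_c$, and let $P_j=\sum_{x\ge1}r^{-x}d_j(x)$. Note that $r^{-m-1}\ell_j\le P_j\le\ell_j$. Multiplying the last inequality by $r^{-x}$ and summing over $x\ge0$, we find
$$(r-1)P_{j+1}\le(r+r^2)P_j-2r^{-m-1}\ell_j+O(1),$$
where the negative term accounts for the absence of $x=m+1$ on the right side. Hence $P_{j+1}\le\mu P_j+O(1)$ for some $\mu\in(1,\lambda_c)$. This gives $\ell_j=O(\mu^j)$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{stairs}]
For the weights in the statement, $k_j\sim\lambda^jw_j$ and $\ell_j\sim\lambda^{j+1}/(\lambda-1)$. The first part gives recurrence when $\lambda\ge\lambda_c$. Assume that $1<\lambda<\lambda_c$. We construct a centred trap. Below, the meaning of ``$j$ large'' depends neither on $m$ nor on the solution.

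Since $z_1\ge z_0/2$, we have $\dot z_0\ge w(z_0)w(z_0/2)$. For $j$ large, $w(k_j/2)=w_j$. Cutting $[k_j,k_{j+1}]$ at $k_j+1$ and $2k_j+2$, we obtain
$$w_j(t_{j+1}-t_j)\le\varepsilon_j:=w_j\Big(\frac1{w_j^2}+\frac{k_j+1}{w_jw_{j+1}}+\frac{k_{j+1}}{w_{j+1}^2}\Big)=O\big((\lambda/9)^j\big).$$
Thus $\sum\varepsilon_j<\infty$, and $\varepsilon_j\le1$ for $j$ large.

Say that a site $x\ge1$ is \emph{active} at step $j$ if $x\le m$ and $z_x(t_{j+1})>k_j$. If $x$ is not active, then $a_j(x)\le\varepsilon_j$. If $x$ is active, so are $1,\dots,x-1$, and
\begin{equation}\label{lower}
b_j(x)\ge d_j(x)-2\varepsilon_j.
\end{equation}
Indeed, until $z_x$ reaches $k_j$ we have $f_{x-1}-f_x=\dot S_x-f_x-f_{x+1}\ge\dot S_x-2w_j$, and afterwards $f_{x-1}-f_x\ge0$.

Let $1\le x\le m-1$ and let $j$ be large. If $x+2$ is active, \eqref{rec} and \eqref{lower} give
\begin{equation}\label{act}
d_{j+1}(x+1)-d_{j+1}(x)\ge d_j(x+1)+d_j(x+2)-4.
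\end{equation}
If $x+2$ is not active, we use $a_j(x)\le a_j(1)=(\ell_{j+1}-\ell_j)/2$ to get, with $\kappa=(1-1/\lambda)/3$,
\begin{equation}\label{inact}
d_{j+1}(x+1)\ge\ell_{j+1}-\ell_j-a_j(x)-a_j(x+2)\ge\kappa\,\ell_{j+1}.
\end{equation}

Fix $\Lambda\in(\lambda,\lambda_c)$ and consider the recursion
$$\Lambda\big(\varphi(x+1)-\varphi(x)\big)=\varphi(x+1)+\varphi(x+2),\qquad\varphi(1)=0,\quad\varphi(2)>0.$$
Its characteristic roots are not real, because $(\Lambda-1)^2<4\Lambda$, so $\varphi$ takes negative values. Let $x_*\ge2$ be the first index with $\varphi(x_*+1)\le\varphi(x_*)$. Normalize $\varphi$ so that $\varphi(x_*)=\kappa$, and redefine $\varphi(x)=\kappa$ for $x>x_*$. The new sequence is non-decreasing and satisfies
$$\Lambda\big(\varphi(x+1)-\varphi(x)\big)\le\varphi(x+1)+\varphi(x+2)\qquad(x\ge1).$$

Take $m>2+\Lambda/\varphi(2)$. Take $j_0$ so large that, for $j\ge j_0$, the above estimates hold and $(\ell_j-\ell_{j+1}/\Lambda)\varphi(2)\ge4$. Start the solution from $n_{-1}=n_0=k_{j_0}/2$, the other coordinates being zero, so that $t_{j_0}=0$. We claim that
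\begin{equation}\label{sub}
d_j(x)\ge\ell_j\varphi(x)\qquad(1\le x\le m,\ j\ge j_0).
\end{equation}
This is clear for $j=j_0$. If it holds for $j$, then \eqref{act} shows that, when $x+2$ is active,
\begin{equation}\label{incr}
d_{j+1}(x+1)-d_{j+1}(x)\ge\frac{\ell_{j+1}}\Lambda\big(\varphi(x+1)+\varphi(x+2)\big)\ge\ell_{j+1}\big(\varphi(x+1)-\varphi(x)\big).
\end{equation}
Starting from $d_{j+1}(1)\ge0$, and using \eqref{incr} or \eqref{inact} at each site, we obtain \eqref{sub} for $j+1$.

If $m$ were active at some step $j$, summing the first inequality of \eqref{incr} over $1\le x\le m-2$ would give $d_{j+1}(m-1)\ge(m-2)\varphi(2)\ell_{j+1}/\Lambda>\ell_{j+1}$, which is impossible. Hence $\int_0^\zeta f_m\,dt\le\sum_j\varepsilon_j<\infty$, and $X$ localizes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
Let $w$ be the weight of Theorem \ref{stairs} with $\lambda=6>\lambda_c$, for which the walk is recurrent. It satisfies \eqref{T} with $q=2$. Indeed, if $j$ is large and $k_{j-1}<\lfloor y\rfloor\le k_j$, then $F_y(1)\ge w_jW(1)\ge k_{j-1}$, so $F_y^2(1)\ge w_j\ell_{j-1}$, which is of order $k_j$.

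Let $\theta=6^{1/20}<1.1$. For each large $j$, cut the block $\{k:w(k)=w_j\}$ into consecutive pieces numbered $i=0,\dots,19$, with lengths proportional to $(2\theta)^i$ up to rounding. Set $\tilde w=2^iw$ on piece $i$, and $\tilde w=w$ on the finitely many remaining blocks. Then $\tilde w$ is non-decreasing and at least doubles from each piece to the next. Piece $i$ of block $j$ contributes $(c'+o(1))\theta^{20j+i}$ to the corresponding function $\tilde W$, for some $c'>0$. So the values of $\tilde W$ at the right ends of the pieces eventually satisfy \eqref{H}. Finally $\tilde F_y\ge2^{-19}F_y$, so $\tilde F_y^2(1)\ge2^{-38}F_y^2(1)$ by concavity, and $\tilde w$ satisfies \eqref{T}. We conclude by Proposition \ref{loc}.
\end{proof}

\section{Two analytic lemmas}

In this section $W$ is unbounded. The choice of a minimizing scale in the first proof is similar to one made in \cite{Q}.

\begin{lem}\label{growth}
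If \eqref{T} holds, then \eqref{G} holds for every $p>0$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of pairs $1\le v\le u$ along which $f(u)u^{-p}=o(f(v)v^{-p})$. This remains true if we replace $u$ by a minimizer of $f(s)s^{-p}$ on $[v,u]$. Then $f(s)\ge f(u)(s/u)^p$ on $[v,u]$, and $v/u\to0$ because $f$ is non-decreasing. Integrating, we get
\begin{equation}\label{peak}
\liminf\frac{\Phi(\eta u)}{uf(u)}>0\qquad\text{for every }\eta\in(0,1].
\end{equation}
Let $y=\Phi(u)$, which tends to infinity. If $W(z)=o(u)$ along the sequence, then $F_y(z)=f(u)W(z)=o(uf(u))$. By \eqref{peak}, this implies both $F_y(z)=o(y)$ and $W(F_y(z))=o(u)$. Starting from $z=1$, we obtain $F_y^q(1)=o(y)$ for every $q$, contrary to \eqref{T}.
\end{proof}

\begin{lem}\label{doubling}
Assume \textup{(a)}, or assume \textup{(b)} together with \eqref{G} for every $p$. Then there is a sequence satisfying \eqref{H}.
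\end{lem}

\begin{proof}
Under (a), $\Phi(1.1u)/\Phi(1.05u)\to\infty$. Since $\Phi(1.1u)\le1.1uf(1.1u)$ and $\Phi(1.05u)\ge0.05uf(u)$, we get $f(1.1u)/f(u)\to\infty$. So we can take $s_i=(1.1)^is_0$ with $s_0$ large.

Now assume (b) and \eqref{G}. After increasing $K\ge1$, the inequality in (b) holds for real arguments, and thus
\begin{equation}\label{quasi}
\frac{f(u)}{\Phi(u)}\le K\,\frac{f(v)}{\Phi(v)}\qquad(1\le v\le u).
\end{equation}
Choose $p$ with $(2K)^{2/p}\le1.1$, and put $B=C_p^{1/p}$ and $\delta=(\log2)/(22K^2B^2)<0.1$. Let $s_0=1$, and let $s_{i+1}$ be the smallest $s\ge(1+\delta)s_i$ such that $f(s)\ge2Kf(s_i)$. It exists because $f$ is unbounded by \eqref{G}. Only the third property in \eqref{H} needs a proof.

Call step $i$ \emph{short} if $s_{i+1}=(1+\delta)s_i$. Any other step multiplies $f$ by exactly $2K$. So, by \eqref{G}, a block of $k$ consecutive steps, none of them short, multiplies $s$ by a factor
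\begin{equation}\label{block}
Q\le B\,(1.1)^{k/2}.
\end{equation}
We claim that $Q\le(1.1)^k$ if the block is followed by a short step, say step $j$. This is clear unless some step $i$ of the block has $s_{i+1}>1.1s_i$. In that case
$$\Phi(s_{i+1})\ge(s_{i+1}-s_i)f(s_i)\ge\frac{s_{i+1}f(s_{i+1})}{22K},$$
and \eqref{quasi} gives $(\log\Phi)'\le22K^2/s_{i+1}$ on $[s_{i+1},\infty)$. Using \eqref{quasi} again,
$$2K\le\frac{f(s_{j+1})}{f(s_j)}\le K\,\frac{\Phi(s_{j+1})}{\Phi(s_j)}\le K\exp\Big(22K^2\delta\,\frac{s_j}{s_{i+1}}\Big).$$
Hence $Q\ge s_j/s_{i+1}\ge B^2$. Inserting $B\le Q^{1/2}$ in \eqref{block} proves the claim.

Any $k$ consecutive steps split into short steps, blocks followed by a short step, and at most one final block, to which \eqref{block} applies. Together they multiply $s$ by at most $B(1.1)^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} A.-L. Basdevant, B. Schapira and A. Singh. Localization of a vertex reinforced random walk on $\Z$ with sub-linear weight. \emph{Probab. Theory Related Fields} 159 (2014), 75--115.

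\bibitem{B} M. Bena\"im. Vertex-reinforced random walks and a conjecture of Pemantle. \emph{Ann. Probab.} 25 (1997), 361--392.

\bibitem{CK} J. Chen and G. Kozma. Vertex-reinforced random walk on $\Z$ with sub-square-root weights is recurrent. \emph{C. R. Math. Acad. Sci. Paris} 352 (2014), 521--524.

\bibitem{D} B. Davis. Reinforced random walk. \emph{Probab. Theory Related Fields} 84 (1990), 203--229.

\bibitem{P} R. Pemantle. Vertex-reinforced random walk. \emph{Probab. Theory Related Fields} 92 (1992), 117--136.

\bibitem{PV} R. Pemantle and S. Volkov. Vertex-reinforced random walk on $\Z$ has finite range. \emph{Ann. Probab.} 27 (1999), 1368--1388.

\bibitem{Q} S. Qin. Recurrence of vertex-reinforced random walk on $\Z$. Preprint, arXiv:2612.44698.

\bibitem{Sch} B. Schapira. A 0-1 law for vertex-reinforced random walks on $\Z$ with weight of order $k^\alpha$, $\alpha<1/2$. \emph{Electron. Commun. Probab.} 17 (2012), no. 22.

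\bibitem{Sch2} B. Schapira. Localization on 5 sites for vertex reinforced random walks: towards a characterization. arXiv:1905.05974.

\bibitem{S} A. Singh. Recurrence for vertex-reinforced random walks on $\Z$ with weak reinforcements. arXiv:1401.1034.

\bibitem{T1} P. Tarr\`es. Vertex-reinforced random walk on $\Z$ eventually gets stuck on five points. \emph{Ann. Probab.} 32 (2004), 2650--2701.

\bibitem{T2} P. Tarr\`es. Localization of reinforced random walks. arXiv:1103.5536.

\bibitem{V} S. Volkov. Phase transition in vertex-reinforced random walks on $\Z$ with non-linear reinforcement. \emph{J. Theoret. Probab.} 19 (2006), 691--700.

\end{thebibliography}

\end{document}
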